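\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\numberwithin{equation}{section}

\begin{document}
\title{On the mean square of the error term in the $k$-free divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $E_k(T)$ be the remainder in the mean square formula for the error term of the $k$-free divisor problem. We prove that $E_5(T)\ll T^{7/5+\varepsilon}$ and that $E_k(T)\ll T^{4/3+\varepsilon}$ for all $k\ge6$; the exponents of Furuya and Zhai tend to $3/2$. For $k=3,4,5$ we relate the exponent to the zeros of $\zeta(s)$. For large $k$ we show that the best exponent is at least $1+c/k$, and that the $abc$ conjecture makes it at most $1+4/(k+7)$.

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$, and put
$$\Delta(x):=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x\qquad(x>0).$$
The Dirichlet divisor problem asks whether $\Delta(x)\ll x^{1/4+\varepsilon}$. On average this is known, in the precise form
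\begin{equation}\label{tong}
\int_1^T\Delta^2(x)\,dx=\frac{\zeta^4(3/2)}{6\pi^2\zeta(3)}T^{3/2}+O(T\log^5T)
\end{equation}
due to Tong \cite{To}.

Fix $k\ge2$, and let $d^{(k)}(n)$ count the divisors of $n$ that are not divisible by the $k$-th power of a prime. Its generating function is $\zeta^2(s)/\zeta(ks)$, and the corresponding error term is
$$\Delta^{(k)}(x):=\sum_{n\le x}d^{(k)}(n)-\frac{x}{\zeta(k)}\Big(\log x+2\gamma-1-k\frac{\zeta'(k)}{\zeta(k)}\Big).$$
Pointwise bounds go back to Mertens and H\"older. For $k=2,3$ under the Riemann Hypothesis (RH), see Baker \cite{Ba} and Kumchev \cite{Ku}. For $k\ge3$ we study
$$E_k(T):=\int_1^T|\Delta^{(k)}(x)|^2dx-\frac{B_k}{6\pi^2}T^{3/2},$$
where
$$B_k:=\sum_{l=1}^\infty l^{-3/2}\Big(\sum_{l=nm^k}\mu(m)d(n)m^{k/2}\Big)^2.$$
The main theorem of Furuya and Zhai \cite{FZ} states that
\begin{equation}\label{fz}
E_k(T)\ll\begin{cases}
T^{3/2}\exp\big(-c(\log T)^{3/5}(\log\log T)^{-1/5}\big),&k=4,\\
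T^{75/52+\varepsilon},&k=5,\\
T^{3/2-1/(2k)+1/k^2+\varepsilon},&k\ge6.
\end{cases}
\end{equation}
We know of no later improvement of \eqref{fz}. We have not had access to the sequel \cite{FZ2}. To our recollection it concerns $k=2,3$ under RH, so we claim no novelty for the existence of an asymptotic formula for $k=3$ under RH.

Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. Our main result is the following.

\medskip
{\bf Theorem 1.} For every $k\ge3$ we have
$$E_k(T)\ll T^{1+2\Theta/k+\varepsilon}+T^{1+\alpha_k+\varepsilon},$$
where
$$\alpha_3:=\frac5{12},\qquad\alpha_4:=\frac4{11},\qquad\alpha_5:=\frac{27}{80},\qquad\alpha_k:=\frac13\quad(k\ge6).$$
Under RH we also have $E_3(T)\ll T^{7/5+\varepsilon}$.

\medskip
{\bf Corollary 1.} Unconditionally,
$$E_5(T)\ll T^{7/5+\varepsilon},\qquad E_k(T)\ll T^{4/3+\varepsilon}\quad(k\ge6).$$

Theorem 1 saves a power of $T$ for $k=4$ as soon as $\Theta<1$, and for $k=3$ as soon as $\Theta<3/4$. The bound $\Theta\le7/8$ is part of the main theorem of the recent preprint \cite{QRH}; see \cite{Li} for a slight refinement. None of our proofs uses these preprints.

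\medskip
{\bf Corollary 2.} Given $\Theta\le7/8$, we have
$$E_4(T)\ll T^{23/16+\varepsilon},\qquad E_5(T)\ll T^{27/20+\varepsilon}.$$

When the first term in Theorem 1 dominates, it is best possible, unless the poles of $\zeta^2(s)/\zeta(ks)$ responsible for it are all cancelled by the numerator.

\medskip
{\bf Theorem 2.} Suppose $k\ge3$ and $2\Theta/k>\alpha_k$. Then
$$E_k(T)=\Omega(T^{1+2\Theta/k-\varepsilon})$$
for every $\varepsilon>0$, unless there is a $\sigma<\Theta$ such that $\zeta(\rho/k)=0$ for every zero $\rho$ with $\Re\rho>\sigma$. This exception cannot occur if $\Theta\le k/(k+1)$.

\medskip
Our last theorem shows that a remainder as small as that in \eqref{tong} is impossible for $k\ge5$. Recall the $abc$ conjecture: coprime positive integers with $a+b=c$ satisfy $c\ll_\varepsilon(\prod_{p\mid abc}p)^{1+\varepsilon}$. A proof has just been announced in \cite{ABC}; we keep it as a hypothesis.

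\medskip
{\bf Theorem 3.} Suppose $k\ge5$.

(i) Unconditionally, $E_k(T)=\Omega(T^{1+1/(2500k)})$.

(ii) If the $abc$ conjecture holds, then
$$E_k(T)\ll T^{1+2\Theta/k+\varepsilon}+T^{1+4/(k+7)+\varepsilon}.$$

Thus, under $abc$, the best exponent exceeds $1$ by a quantity of exact order $1/k$. We do not determine that exponent. In particular, we obtain $E_k(T)\ll T^{1+2/k+\varepsilon}$ only for $k\le6$, and for $k=7$ under $abc$. Some Diophantine input is unavoidable in (ii): by Lemma 9.1, any exponent below $1+1/800$ implies a bound, polynomial in $a,b,|h|$, for the solutions of $aq^k-bp^k=h$ in primes not dividing $ab$, when $ab$ is not a square.

As in \cite{FZ}, we insert Vorono\"\i's formula into $\sum_m\mu(m)\Delta(x/m^k)$ and square out. The terms with $m_1m_2$ large are estimated through $1/\zeta(s)$ and a zero-density theorem. Treating large $m$ by means of $1/\zeta(s)$ is an idea of Montgomery and Vaughan \cite{MV}; see also \cite{GMRR}. The other terms lead to rational points near the curve $s=r^k$. Reuss \cite{Re} and Dietmann and Marmon \cite{DM} studied such points by Heath-Brown's determinant method, for the equation $n_1m_2^k-n_2m_1^k=h$ with $h$ fixed. We need all small $h$ at once, and our Lemma 5.2 uses the group structure of the curve instead. Its auxiliary polynomial at the point $(1,1)$ is in the tradition of Thue's method; compare \cite{BM}.

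\medskip
{\bf Notations.} From now on $k\ge3$. Implied constants may depend on $k$ and on the small positive number $\varepsilon$, whose value may change from line to line. We write $e(u)=e^{2\pi iu}$, and $n\sim N$ stands for $N\le n<2N$. The parameter $T$ is large, $\langle f,g\rangle=\int_T^{2T}f\bar g\,dx$ and $\|f\|^2=\langle f,f\rangle$.

\section{A decomposition of $\Delta^{(k)}(x)$}

Since $d^{(k)}(l)=\sum_{l=nm^k}\mu(m)d(n)$, we have the absolutely convergent series
\begin{equation}\label{series}
\Delta^{(k)}(x)=\sum_{m=1}^\infty\mu(m)\Delta(x/m^k).
\end{equation}
Vorono\"\i's formula \cite[Chapter 1]{Ju} states that, for non-integral $u>0$,
\begin{equation}\label{vor}
\Delta(u)=\frac14+\sum_{n=1}^\infty\frac{d(n)}n\Phi(nu),
\end{equation}
where $\Phi(v):=-\sqrt v\,\big(Y_1(4\pi\sqrt v)+\frac2\pi K_1(4\pi\sqrt v)\big)$. The standard expansions of these Bessel functions give, for $v\gg1$,
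\begin{equation}\label{phi}
\begin{gathered}
\Phi(v)=v^{1/4}\sum_\pm W_\pm(v)e(\pm2\sqrt v),\\
W_\pm(v)=\frac{e(\mp1/8)}{2\sqrt2\,\pi}+O(v^{-1/2}),\qquad W_\pm^{(j)}(v)\ll_jv^{-j}.
\end{gathered}
\end{equation}

Fix a smooth non-increasing function $\chi$ that equals $1$ on $(0,1]$ and $0$ on $[2,\infty)$, and put $w(u)=\chi(u)-\chi(2u)$. Let $y$ be the least power of $2$ exceeding $(2T)^{1/k}$. For $M,N\in\{1,2,4,\dots\}$ with $M\le y$ and $N\le T^{20}$, we call
$$S(x):=\sum_m\mu(m)w\Big(\frac mM\Big)\sum_{n\sim N}\frac{d(n)}n\Phi\Big(\frac{nx}{m^k}\Big)$$
a {\it block}. There are $O(\log^2T)$ blocks. To each we attach the numbers
\begin{equation}\label{YU}
Y:=T/M^k\gg1,\qquad U:=(NY)^{1/2}.
\end{equation}
For $T\le x\le2T$, every argument of $\Phi$ in $S(x)$ is $\asymp U^2$.

\medskip
{\bf Lemma 2.1.} On $[T,2T]$ we have $\Delta^{(k)}=G+\sum_SS+R$, where $S$ runs over the blocks and
$$|G(x)|+T|G'(x)|\ll T^{\Theta/k+\varepsilon},\qquad\|R\|\ll T^{-3}.$$

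\begin{proof}
We have $\sum_Mw(m/M)=\chi(m/y)$. Apply \eqref{vor} to the part of \eqref{series} weighted by $\chi(m/y)$. In the other part $x/m^k<1$, so we take
$$G(x)=\frac14\sum_m\mu(m)\chi\Big(\frac my\Big)-\sum_m\mu(m)\Big(1-\chi\Big(\frac my\Big)\Big)\frac x{m^k}\Big(\log\frac x{m^k}+2\gamma-1\Big).$$
The bounds for $G$ follow by partial summation from the classical estimate $\sum_{m\le u}\mu(m)\ll u^{\Theta+\varepsilon}$.

It remains to bound the ranges $n\sim N$ with $N>T^{20}$. For $\xi\gg1$, partial summation, the first derivative test and $\Delta(v)\ll v^{1/2}$ give
$$\sum_{n\sim N}\frac{d(n)}{n^{3/4}}e(2\xi\sqrt n)=-4\pi i\xi\int_{\sqrt N}^{\sqrt{2N}}\frac{\Delta(r^2)}{r^{3/2}}e(2\xi r)\,dr+O(N^{-1/4}\log N).$$
By Plancherel's theorem and \eqref{tong}, the integral has norm $O(N^{-1/4})$ in $L^2(d\xi)$. Hence, by \eqref{phi},
$$\int_V^{2V}\Big|\sum_{n\sim N}\frac{d(n)}n\Phi(nu)\Big|^2du\ll V^2N^{-1/2}\log^2N\qquad(V\gg1).$$
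Take $V=T/m^k$ and sum over $m\le2y$. The range $n\sim N$ then contributes $O(T^{4/3}N^{-1/4}\log N)$ to $\|R\|$, and summing over $N$ proves the lemma.
\end{proof}

\section{Proof of Theorem 1 (Beginning)}

By Lemma 2.1 and the trivial bound $\|\Delta^{(k)}\|\ll T^2$,
\begin{equation}\label{expand}
\|\Delta^{(k)}\|^2=\|G\|^2+2\sum_S\langle G,S\rangle+\sum_{S_1,S_2}\langle S_1,S_2\rangle+O(1).
\end{equation}
For a pair of blocks $S_1,S_2$, we write $M_j,N_j,Y_j,U_j$ for their parameters and $M,N,Y,U$ for the geometric means. Thus $M^2=M_1M_2$, and \eqref{YU} still holds. Put
\begin{equation}\label{nu}
A:=\frac3{2-\Theta},\qquad\nu:=\frac{2A}{kA+4}=\frac6{3k+8-4\Theta}.
\end{equation}
Then $2\le A\le3$ and $2/(k+2)\le\nu<2/k$. We call the pair {\it short} if $M_1M_2\le T^\nu$, and {\it long} otherwise.

Write $\lambda_j=n_j/m_j^k$. By \eqref{phi}, the product $\Phi(\lambda_1x)\Phi(\lambda_2x)$ is a sum of four terms $g(x)e(2\omega\sqrt x)$, with $\omega=\pm\sqrt{\lambda_1}\pm\sqrt{\lambda_2}$ and $|g|+T|g'|\ll U$. If $\omega\ne0$, the integral of such a term over $[T,2T]$ is
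$$\ll TU\min(1,T^{-1/2}|\omega|^{-1}).$$
Now $T^{1/2}(\lambda_1\lambda_2)^{1/4}\asymp U$, and
$$\sqrt{\lambda_1}+\sqrt{\lambda_2}\ge2(\lambda_1\lambda_2)^{1/4},\qquad|\sqrt{\lambda_1}-\sqrt{\lambda_2}|\ge\tfrac12(\lambda_1\lambda_2)^{1/4}|\log(\lambda_1/\lambda_2)|.$$
If $\lambda_1=\lambda_2$, the two terms with $\omega=0$ add up to $(\lambda_1\lambda_2)^{1/4}x^{1/2}/(4\pi^2)+O(1)$. Therefore
\begin{equation}\label{pair}
\langle S_1,S_2\rangle=\frac{B(S_1,S_2)}{4\pi^2}\int_T^{2T}x^{1/2}dx+O\big(T^{1+\varepsilon}(M^2+\mathcal E(S_1,S_2))\big),
\end{equation}
where
\begin{align*}
B(S_1,S_2)&:=\sum_{\substack{\lambda_1=\lambda_2\\ n_j\sim N_j}}w\Big(\frac{m_1}{M_1}\Big)w\Big(\frac{m_2}{M_2}\Big)\frac{\mu(m_1)\mu(m_2)d(n_1)d(n_2)}{(m_1m_2)^{k/4}(n_1n_2)^{3/4}},\\
\mathcal E(S_1,S_2)&:=\frac1{N^2}\sum_{\substack{\lambda_1\ne\lambda_2\\ m_j\le2M_j,\ n_j\le2N_j}}\min\Big(U,\frac1{|\log(\lambda_1/\lambda_2)|}\Big).
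\end{align*}
We use \eqref{pair} for the short pairs. The long pairs are treated in Section 6.

\section{Evaluation of the diagonal terms}

Expanding the square in the definition of $B_k$ gives
\begin{equation}\label{Bk}
B_k=\sum_{n_1m_2^k=n_2m_1^k}\frac{\mu(m_1)\mu(m_2)d(n_1)d(n_2)}{(m_1m_2)^{k/4}(n_1n_2)^{3/4}}.
\end{equation}

{\bf Lemma 4.1.} Let $X\gg1$. In \eqref{Bk}, the absolute values of the terms with $m_1\ge X$ add up to $O(X^{1-k/2})$. Those of the terms with $n_1\ge X$ add up to $O(X^{-1/3})$.

\begin{proof}
The solutions are $m_j=ge_j$, $n_j=he_j^k$ with $(e_1,e_2)=1$, and the corresponding term is $\ll g^{-k/2}h^{-3/2+\varepsilon}(e_1e_2)^{-k+\varepsilon}$. For the first claim use $\sum_{g\ge X/e_1}g^{-k/2}\ll(X/e_1)^{1-k/2}$. For the second, multiply each term by $(he_1^k/X)^{1/3}$. In both cases the remaining sums converge.
\end{proof}

In the sum of $B(S_1,S_2)$ over the short pairs, each term of \eqref{Bk} occurs with a weight in $[0,1]$. The weight is $1$ if $m_1,m_2\le T^{\nu/2}/2$ and $n_1,n_2\le T^{20}$. Since $\nu\ge2/(k+2)$, Lemma 4.1 gives
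\begin{equation}\label{diag}
\sum_{\rm short}B(S_1,S_2)=B_k+O(T^{-\nu(k-2)/4})=B_k+O(T^{\nu-1/2}).
\end{equation}

\section{Estimation of $\mathcal E(S_1,S_2)$}

For a positive rational $r=p/q$ in lowest terms, put $H(r)=\sqrt{pq}$. Then $H(r/r')\le H(r)H(r')$, $H(r^k)=H(r)^k$, and
\begin{equation}\label{liou}
|\log r|\ge\frac1{2H(r)}\qquad(r\ne1).
\end{equation}
For real $M,N,V\ge1$, let $\mathcal A(M,N,V)$ be the number of pairs $(r,s)$ of positive rationals with
$$H(r)\le M,\qquad H(s)\le N,\qquad0<|\log(s/r^k)|\le1/V.$$
We begin with the spacing argument of Fouvry and Iwaniec \cite{FI}, which was also used in \cite{FZ}.

\medskip
{\bf Lemma 5.1.} We have $\mathcal A(M,N,V)=0$ if $V>2NM^k$. In all cases,
$$\mathcal A(M,N,V)\ll\big(\min(M,N)^2+M^2N^2/V\big)\log(2MN).$$

\begin{proof}
The first claim follows from \eqref{liou}. There are $O(M^2\log2M)$ choices of $r$. By \eqref{liou} the numbers $\log s$ are $\gg N^{-2}$ apart, so each $r$ allows $O(1+N^2/V)$ values of $s$. The same argument applies with the roles of $r$ and $s$ exchanged.
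\end{proof}

The next lemma is stronger when $V>\max(M,N)^4$.

\medskip
{\bf Lemma 5.2.} Let $a,b,u,z$ be fixed positive numbers with
$$u>2\max(a,b),\qquad z>\max(8ab/u,\,2b/k).$$
Then $\mathcal A(T^a,T^b,T^u)\ll T^z\log T$, where the constant may depend on $a,b,u,z$.

\begin{proof}
Cover the range of $\log r$ by $O(T^z\log T)$ intervals of length $T^{-z}$. Let $\mathcal P$ be the set of solutions $(r,s)$ belonging to one interval. It suffices to show that $|\mathcal P|\ll1$ for large $T$.

We regard $\mathcal P$ as a subset of the group $(\mathbb C^*)^2$, with identity $\mathbf 1=(1,1)$. By a {\it quotient} we mean the quotient $(x_1,x_2)\ne\mathbf1$ of two distinct points of $\mathcal P$. Every quotient satisfies
\begin{equation}\label{quot}
\begin{gathered}
H(x_1)\le T^{2a},\qquad H(x_2)\le T^{2b},\\
|\log x_1|\le T^{-z},\qquad|\log(x_2/x_1^k)|\le2T^{-u}.
\end{gathered}
\end{equation}
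In particular, the quotients tend to $\mathbf1$ uniformly as $T\to\infty$.

We first place all quotients on one curve that does not depend on $T$. Let $\ell$ be a large integer. A polynomial $F$ of degree at most $\ell/a$ in $x_1$ and at most $\ell/b$ in $x_2$ has more than $\ell^2/(ab)$ coefficients. Write it as a finite sum
$$F(x_1,x_2)=\sum_{i,j\ge0}c_{ij}(x_1-1)^i(x_2-x_1^k)^j,$$
and require that $c_{ij}=0$ whenever $iz+ju\le4\ell+1$. These are $8\ell^2/(zu)+O(\ell)$ homogeneous linear conditions with integer coefficients. As $zu>8ab$, we can fix $\ell$ and a non-zero $F\in\mathbb Z[x_1,x_2]$ satisfying them. By \eqref{quot}, the value of $F$ at a quotient is $O(T^{-4\ell-1})$. The denominators of $x_1$ and $x_2$ are $O(T^{2a})$ and $O(T^{2b})$, because $x_1,x_2\asymp1$. So this value is a rational number with denominator $O(T^{4\ell})$, and it vanishes for large $T$.

Consequently, for large $T$, each quotient lies on an irreducible component of the curve $F=0$ in $(\mathbb C^*)^2$ that passes through $\mathbf1$. We claim that this component is not a subgroup. If it were, it would have an equation $x_1^i=x_2^j$ with coprime integers $i,j$. If $i\ne kj$, then \eqref{quot} gives $\log x_1,\log x_2\ll T^{-u}$. Since $u>2\max(a,b)$, \eqref{liou} forces $x_1=x_2=1$. If $i=kj$, then $x_2=x_1^k$ and $H(x_1)\le T^{2b/k}$. Since $z>2b/k$, \eqref{liou} again forces $x_1=x_2=1$. This proves the claim.

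Let $C_1,\dots,C_h$ be the components through $\mathbf1$ that are not subgroups. The stabiliser $\{\mathbf g:\mathbf gC_i=C_i\}$ is a Zariski closed subgroup contained in $C_i$ and different from $C_i$, so it is finite. Hence only finitely many $\mathbf g$ satisfy $\mathbf gC_i=C_j$ for some $i,j$. For large $T$, none of them is a quotient.

Now fix distinct $\mathbf p,\mathbf p'\in\mathcal P$. Every other point of $\mathcal P$ lies in $\mathbf pC_i\cap\mathbf p'C_j$ for some $i,j$. By the last paragraph, these two irreducible curves are distinct. Their degrees are bounded, so B\'ezout's theorem gives $|\mathcal P|\ll1$.
\end{proof}

From now on put
\begin{equation}\label{eta}
\eta:=2/5\quad(k=3),\qquad\eta:=\alpha_k\quad(k\ge4).
\end{equation}
Note that $\eta\ge4/(k+7)>1/k$.

\medskip
{\bf Lemma 5.3.} For $1\le M,N,V\le T^{30}$ we have
$$\frac V{N^2}\mathcal A(M,N,V)\ll T^\varepsilon\Big(M^2+\Big(\frac{V^2M^k}N\Big)^\eta\Big).$$
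Under the $abc$ conjecture, $\eta$ may be replaced by $4/(k+7)$.

\begin{proof}
Suppose that this fails for some $\varepsilon$. By compactness, it fails along a sequence with $T\to\infty$ and
$$M=T^{a+o(1)},\qquad N=T^{b+o(1)},\qquad V=T^{u+o(1)},$$
where $a,b,u\ge0$. By Lemma 5.1 we must have
$$2\max(a,b)<u\le b+ka.$$
We claim that $\mathcal A\le T^{z+o(1)}$, where
$$z=\begin{cases}2\min(a,b),&u\le4\max(a,b),\\ 8ab/u,&u>4\max(a,b).\end{cases}$$
The first case is Lemma 5.1. In the second case $u<4ka/3$, so $8ab/u\ge2b/k$. We may then apply Lemma 5.2 with $a,b,z$ slightly increased and $u$ slightly decreased.

To reach a contradiction it is now enough to prove
\begin{equation}\label{goal}
u-2b+z\le\eta(2u+ka-b).
\end{equation}

{\it Case 1: $b\le a$ and $u\le4a$.} The left side of \eqref{goal} is $u$, and
$$2u+ka-b\ge2u+(k-1)a\ge(k+7)u/4.$$

{\it Case 2: $b\ge a$ and $u\le4b$.} Here $a>0$, and $(b/a,u/a)$ lies in the convex hull of
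$$(1,2),\qquad(1,4),\qquad(k/3,4k/3),\qquad(k,2k).$$
The inequality \eqref{goal} is linear. At these four points the ratio of $u-2b+2a$ to $2u+ka-b$ equals
$$\frac2{k+3},\qquad\frac4{k+7},\qquad\frac{k+3}{5k},\qquad\frac1{2k},$$
and none of these exceeds $\eta$.

{\it Case 3: $4\max(a,b)<u\le b+ka$.} This requires $k\ge4$. The left side of \eqref{goal} is convex in $u$, so it suffices to check the endpoints. At $u=4\max(a,b)$ we have $8ab/u=2\min(a,b)$, and Cases 1 and 2 apply. At $u=b+ka$ we may assume by homogeneity that $u=1$. Then \eqref{goal} reads
$$1-2b+\frac{8b(1-b)}k\le\eta(3-2b).$$
For $k\ge6$ this holds because $8/k\le4/3$. For $k=5$ it says $128b^2-22b+1\ge0$, and for $k=4$ it says $22b^2-8b+1\ge0$. Both quadratics have negative discriminant.

Finally assume the $abc$ conjecture. Take a solution and write $s/r^k=p/q$ in lowest terms. The product of the primes dividing $pq$ is at most $M^2N^2$, and $0<|p-q|\le\max(p,q)/V$. Hence $V\le M^2N^2T^{o(1)}$, that is, $u\le2a+2b$. So Case 3 does not occur. Case 1 used only $\eta\ge4/(k+7)$. In Case 2 the left side $l=u-2b+2a$ of \eqref{goal} is now at most $4a$, whence
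$$2u+ka-b=2l+3b+(k-4)a\ge2l+(k-1)a\ge(k+7)l/4.$$
This proves the last assertion.
\end{proof}

We return to $\mathcal E(S_1,S_2)$. The terms in which the minimum is less than $1$ contribute $O(M^2)$. We group the others by the largest power $V$ of $2$ not exceeding the minimum, so that $1\le V\le U$. Put $g=(m_1,m_2)$, $h=(n_1,n_2)$, $r=m_1/m_2$ and $s=n_1/n_2$. Then $\lambda_1/\lambda_2=s/r^k$. Also $V^2M^k/N\le T$ by \eqref{YU}. By Lemma 5.3, each $V$ contributes
$$\ll\frac V{N^2}\sum_{g\le2M}\sum_{h\le2N}\mathcal A\Big(\frac{2M}g,\frac{2N}h,V\Big)\ll T^\varepsilon\sum_{g,h\ge1}\frac1{h^2}\Big(\frac{M^2}{g^2}+\Big(\frac{Th}{g^k}\Big)^\eta\Big).$$
The sums converge because $1/k<\eta<1$. Thus
\begin{equation}\label{off}
\mathcal E(S_1,S_2)\ll T^\varepsilon(M^2+T^\eta).
\end{equation}
Combining \eqref{pair}, \eqref{diag} and \eqref{off}, we obtain
\begin{equation}\label{short}
\sum_{\rm short}\langle S_1,S_2\rangle=\frac{B_k}{4\pi^2}\int_T^{2T}x^{1/2}dx+O(T^{1+\max(\nu,\eta)+\varepsilon}).
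\end{equation}

\section{Estimation of the long pairs}

In this section $\delta>0$ is small and fixed, and $f\lesssim g$ means $f\ll_\delta T^{C\delta}g$ with an absolute constant $C$. To a block we attach
$$P(t):=\sum_{n\sim N}d(n)n^{-1+it},\qquad Q(t):=\sum_m\mu(m)w(m/M)m^{-ikt},$$
and the set $J:=\{t\in\mathbb R:UT^{-\delta}\le1+|t|\le UT^\delta\}$.

\medskip
{\bf Lemma 6.1.} There is a function $\phi(t)\ll1$ such that, for $T\le x\le2T$,
$$S(x)=\int_J\phi(t)P(t)Q(t)x^{it}dt+O_\delta(T^{-100}).$$

\begin{proof}
Fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[2^{-k},2^{k+2}]$, and put
$$\phi(t)=\frac1{2\pi}\int_0^\infty\psi(v/U^2)\Phi(v)v^{-it}\frac{dv}v.$$
By Mellin inversion the formula holds exactly with $\mathbb R$ in place of $J$. Use \eqref{phi} and substitute $v=U^2r^2$. Then
$$\phi(t)=U^{1/2-2it}\sum_\pm\int g_\pm(r)\exp\big(i(\pm4\pi Ur-2t\log r)\big)\,dr,$$
where the $g_\pm$ are supported in a fixed compact subset of $(0,\infty)$ and $g_\pm^{(j)}\ll_j1$. If $|t|\asymp U$, the second derivative test gives $\phi(t)\ll1$. Otherwise repeated integration by parts gives $\phi(t)\ll_jU^{1/2}(U+|t|)^{-j}$. Outside $J$ we are in the second case and $U+|t|\gg T^\delta$, so that range is negligible.
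\end{proof}

{\bf Lemma 6.2.} For each block there is a $\theta\in[0,1/2]$ such that
$$\|P\|_{L^{1/\theta}(J)}\lesssim1,\qquad U^{1/2-\theta}\lesssim Y^{1/4}.$$

\begin{proof}
If $N\le T^\delta$, take $\theta=0$ and use $P(t)\ll\log T$. Otherwise let $j\ll1/\delta$ be the least positive integer with $N^j\ge U$, and take $\theta=1/(2j)$. The mean value theorem for Dirichlet polynomials gives
$$\int_J|P(t)|^{2j}dt\lesssim(U+N^j)N^{-j}\ll1.$$
If $j=1$ then $N^j=U^2/Y\ll U^2$, and if $j\ge2$ then $N^j\le N^{2j-2}<U^2$. In either case $U^{1-1/j}\ll UN^{-1/2}=Y^{1/2}$.
\end{proof}

Let $\sigma(t)\le\Theta$ be the maximum of $1/2$ and the real parts of the zeros $\rho$ with $|\Im\rho-kt|\le T^\delta$.

\medskip
{\bf Lemma 6.3.} For $t\in J$ we have $Q(t)\lesssim M^{\sigma(t)}$. For $1/2\le\sigma\le\Theta$, the set of $t\in J$ with $\sigma(t)\ge\sigma$ has measure $\lesssim U^{A(1-\sigma)}$.

\begin{proof}
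With $\widetilde w$ the Mellin transform of $w$, we have
$$Q(t)=\frac1{2\pi i}\int_{(2)}\frac{\widetilde w(s)M^s}{\zeta(s+ikt)}\,ds.$$
For $\Re s\ge\sigma(t)+\delta$ and $|\Im s|\le T^\delta/2$ we have $1/\zeta(s+ikt)\ll_\delta T^\delta$. This is Littlewood's argument with the Borel--Carath\'eodory and three circles theorems \cite[\S14.2]{Ti}. At a large ordinate $\tau$ it only needs the open disc with centre $2+i\tau$ and radius $2-\sigma(t)$ to be free of zeros. Move the part $|\Im s|\le T^\delta/2$ of the contour to $\Re s=\sigma(t)+\delta$. The rapid decay of $\widetilde w$ then gives the first claim.

The second claim is trivial for $\sigma=1/2$, since $A\ge2$. For $\sigma>1/2$, each such $t$ lies within $T^\delta$ of $\Im\rho/k$ for a zero with $\Re\rho\ge\sigma$ and $|\Im\rho|\ll UT^\delta$. We conclude by Ingham's density theorem \cite[Theorem 9.19(B)]{Ti},
$$\#\{\rho:\Re\rho\ge\sigma,\ |\Im\rho|\le V\}\ll V^{3(1-\sigma)/(2-\sigma)}\log^5V,$$
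since $3/(2-\sigma)\le A$.
\end{proof}

{\bf Lemma 6.4.} For any pair of blocks,
$$\langle S_1,S_2\rangle\ll T^{1+\varepsilon}\max_{1/2\le\sigma\le\Theta}M^{2\sigma}Y^{A(1-\sigma)/2}.$$

\begin{proof}
Give $J_1\times J_2$ the measure $d\varpi=dt_1dt_2/(1+|t_1-t_2|)$. Lemma 6.1 shows that
$$\langle S_1,S_2\rangle\ll_\delta1+T\iint|P_1(t_1)Q_1(t_1)P_2(t_2)Q_2(t_2)|\,d\varpi.$$
Let $U_*=\max(U_1,U_2)$. For $t_1\in J_1$ and $t_2\in J_2$ respectively, we have
\begin{equation}\label{marg}
\int_{J_2}\frac{dt_2}{1+|t_1-t_2|}\lesssim1,\qquad\int_{J_1}\frac{dt_1}{1+|t_1-t_2|}\lesssim\frac{U_1}{U_*}.
\end{equation}
Indeed both integrals are $O(\log T)$, and if $U_2>T^{3\delta}U_1$ the integrand is $\lesssim1/U_2$.

By symmetry we may restrict to $\sigma(t_1)\le\sigma(t_2)$. Split $J_2$ into $O(1/\delta)$ sets
$$K=\{t\in J_2:\sigma\le\sigma(t)<\sigma+\delta\},\qquad1/2\le\sigma\le\Theta.$$
Put $\xi=A(1-\sigma)$, so that $0\le\xi\le3/2$. By Lemma 6.3, $K$ has measure $\lesssim U_2^\xi$, and $Q_1(t_1)Q_2(t_2)\lesssim M^{2\sigma}$ in the region considered. Take $\theta_1,\theta_2$ from Lemma 6.2. H\"older's inequality and \eqref{marg} give
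\begin{align*}
\iint_{J_1\times K}|P_1(t_1)P_2(t_2)|\,d\varpi
&\lesssim\Big(\frac{U_1}{U_*}U_2^\xi\Big)^{1-\theta_1-\theta_2}\Big(\frac{U_1}{U_*}\Big)^{\theta_2}\\
&\le\Big(\frac{U_1}{U_*}\Big)^{1-\theta_1}U_*^{\xi(1/2-\theta_1)}U_2^{\xi(1/2-\theta_2)}\\
&\le U_1^{\xi(1/2-\theta_1)}U_2^{\xi(1/2-\theta_2)}\lesssim(Y_1Y_2)^{\xi/4}.
\end{align*}
In the last line we used $\xi(1/2-\theta_1)\le1-\theta_1$. As $Y_1Y_2=Y^2$, the lemma follows on taking $\delta$ small.
\end{proof}

By \eqref{nu}, $Y^{A/2}=T^\nu$ when $M^2=T^\nu$. Hence $Y^{A/2}\le M^2$ for a long pair, and the maximum in Lemma 6.4 occurs at $\sigma=\Theta$. So for a long pair
\begin{equation}\label{long}
\langle S_1,S_2\rangle\ll T^{1+2\Theta/k+\varepsilon}Y^{-\beta},\qquad\beta:=\frac{2\Theta}k-\frac{A(1-\Theta)}2.
\end{equation}
The quantity $T^{2\Theta/k}Y^{-\beta}$ is monotonic in $M$. It equals $T^\nu$ at $M=T^{\nu/2}$ and $T^{2\Theta/k}$ at $M=T^{1/k}$. It follows that $\beta>0$ if $2\Theta/k>\nu$, and that every long pair satisfies
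\begin{equation}\label{long2}
\langle S_1,S_2\rangle\ll T^{1+\max(\nu,\,2\Theta/k)+\varepsilon}.
\end{equation}

Finally, Lemma 2.1 and an integration by parts give
$$\int_T^{2T}G(x)x^{it}dx\ll T^{1+\Theta/k+\varepsilon}(1+|t|)^{-1}.$$
Using Lemma 6.1 with $P\lesssim1$ and $Q\lesssim M^\Theta$, we find for each block that
\begin{equation}\label{GS}
\langle G,S\rangle\ll T^{1+2\Theta/k+\varepsilon}Y^{-\Theta/k}.
\end{equation}

\section{Proof of Theorem 1 (Completion)}

Insert \eqref{short}, \eqref{long2}, \eqref{GS} and $\|G\|^2\ll T^{1+2\Theta/k+\varepsilon}$ into \eqref{expand}. This bounds $E_k(2T)-E_k(T)$, and a dyadic summation gives
\begin{equation}\label{final}
E_k(T)\ll T^{1+\max(2\Theta/k,\ \nu,\ \eta)+\varepsilon}.
\end{equation}
As $\eta\le\alpha_k$, it remains to check that
\begin{equation}\label{alt}
\nu\le\alpha_k\quad\text{or}\quad\nu<2\Theta/k.
\end{equation}
The second inequality says that $\Theta(3k+8-4\Theta)>3k$, and the left side increases with $\Theta$. For $k=3$ it holds when $\Theta\ge5/8$, and otherwise $\nu\le12/29<\alpha_3$. For $k=4$ it holds when $\Theta\ge3/4$, and otherwise $\nu\le6/17<\alpha_4$. For $k\ge5$ we have
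\begin{equation}\label{nu5}
\nu\le\frac6{3k+4}<\frac4{k+7}\le\alpha_k.
\end{equation}
This proves \eqref{alt}. If $k=3$ and RH holds, then $\nu=\eta=2/5$ and $2\Theta/k=1/3$ in \eqref{final}. The proof of Theorem 1 is complete, and both corollaries follow at once.

\section{Proof of Theorem 2}

Since $2\Theta/k>\alpha_k$, \eqref{alt} shows that $2\Theta/k>\max(\nu,\eta)$. In particular $\beta>0$. Let $L$ be the sum of $G$ and all blocks with $M>T^{\nu/2}$. Any two blocks in $L$ form a long pair. A block not in $L$ has $Y\ge T^{1-k\nu/2}$, which is a positive power of $T$. So \eqref{long} and \eqref{GS} save a power of $T$ whenever such a block is involved. By \eqref{expand} and \eqref{short}, there is a $\tau>0$ with
\begin{equation}\label{second}
E_k(2T)-E_k(T)=\|L\|^2+O(T^{1+2\Theta/k-\tau}).
\end{equation}

Suppose that the $\Omega$-estimate fails for some $\varepsilon$. By \eqref{second}, $\|L\|^2\ll T^{1+2\sigma/k}$ for some $\sigma$ with $1/2<\sigma<\Theta$. For $\psi\in C_c^\infty(1,2)$ put
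$$\Psi(T):=\int_1^2\Delta^{(k)}(Tv)\psi(v)\,dv.$$
By \eqref{phi} and repeated integration by parts, the blocks not in $L$ contribute $O(1)$ to $\Psi(T)$. Hence
$$\Psi(T)\ll1+T^{-1/2}\|L\|\ll T^{\sigma/k},$$
and $\int_1^\infty\Psi(T)T^{-s-1}dT$ is holomorphic for $\Re s>\sigma/k$. For $\Re s>1$ this integral equals
$$\frac{\zeta^2(s)}{s\zeta(ks)}\int_1^2\psi(v)v^sdv$$
plus a function holomorphic on $\mathbb C\setminus\{1\}$. Given a zero $\rho$ with $\Re\rho>\sigma$, choose $\psi$ with $\int\psi(v)v^{\rho/k}dv\ne0$. It follows that $\zeta(\rho/k)=0$, which is the exception in the theorem.

Suppose that this exception occurs and that $\Theta\le k/(k+1)$. Among the zeros with $\Re\rho>\sigma$, take one with least positive ordinate. By the functional equation, $1-\bar\rho/k$ is also a zero. Its real part is at least $1-\Theta/k\ge\Theta>\sigma$, and its ordinate is $\Im\rho/k$. This contradicts the choice of $\rho$, and Theorem 2 is proved.

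\section{Proof of Theorem 3}

Under the $abc$ conjecture, Lemma 5.3 allows $\eta=4/(k+7)$ in \eqref{off}, and hence in \eqref{final}. Together with \eqref{nu5}, this proves (ii). Part (i) rests on the following lemma, in which no attempt is made to optimise the constant.

\medskip
{\bf Lemma 9.1.} Suppose that $k\ge5$ and $E_k(T)\ll T^{1+\theta}$, where $\theta\ge0$. Let $a,b$ be positive integers with $ab$ not a square, and let $p,q$ be primes not dividing $ab$. Then, uniformly in $a,b,p,q$,
$$|aq^k-bp^k|\gg\frac{X^{1-800\theta}}{ab},\qquad X:=\max(aq^k,bp^k).$$

\begin{proof}
Put $\lambda_1=a/p^k$, $\lambda_2=b/q^k$ and $h=aq^k-bp^k$. The ratio $\lambda_1/\lambda_2$ is not a rational square, so $h\ne0$. We may assume that $X$ is large, $ab\le X$ and $|h|\le X/2$, since otherwise the claim is trivial. Then $\omega:=\sqrt{\lambda_1}-\sqrt{\lambda_2}$ satisfies
\begin{equation}\label{om}
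|\omega|\asymp|h|(ab)^{1/2}X^{-3/2}.
\end{equation}

Take $T=X^{800}$, and let $M_0,N_0$ be powers of $2$ with $M_0^k\asymp N_0\asymp X^{15}$. By \eqref{pair}, Lemma 4.1, \eqref{off} and \eqref{long2}, every block satisfies
$$\|S\|^2\ll T^{3/2}\min(M^{1-k/2},N^{-1/3})+T^{7/5+\varepsilon}.$$
This is $O(T^{3/2}X^{-9/2})$ if $M>M_0$ or $N\ge N_0$, and $\|G\|^2$ obeys the same bound. In the remaining blocks we replace $\Phi$ by its leading term, with total error $O(1)$. We obtain
\begin{equation}\label{approx}
\|\Delta^{(k)}-f\|\ll T^{3/4}X^{-2},\qquad f(x):=\frac{x^{1/4}}{\pi\sqrt2}\sum_\lambda c(\lambda)\cos\Big(4\pi\sqrt{\lambda x}-\frac\pi4\Big),
\end{equation}
where
$$c(\lambda):=\sum_{n/m^k=\lambda,\ n<N_0}\frac{\mu(m)\chi(m/M_0)d(n)}{m^{k/4}n^{3/4}}.$$

The terms of $c(\lambda_1)$ have $m=pg$ and $n=ag^k$, and the truncations do not affect those with $g^k\le X^{13}$. Thus
$$-p^{k/4}a^{3/4}c(\lambda_1)=\sum_{p\nmid g}\frac{\mu(g)d(ag^k)}{g^k}+o(1).$$
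The sum is an Euler product. If a prime $l\ne p$ divides $a$ exactly $v$ times, its factor is $v+1-(v+k+1)l^{-k}\ge1-(k+1)l^{-k}>0$. So the sum is $\gg1$. The same holds for $\lambda_2$, whence
\begin{equation}\label{cc}
|c(\lambda_1)c(\lambda_2)|\gg(abX)^{-1/2}\ge X^{-1}.
\end{equation}

Fix a non-negative $\psi\in C_c^\infty(1,2)$, not identically zero, and consider
$$I:=\int\psi(x/T)e(-2\omega\sqrt x)\Big(|\Delta^{(k)}(x)|^2-\frac{B_k}{4\pi^2}x^{1/2}\Big)dx.$$
The last factor is $E_k'(x)$ almost everywhere, and $|\omega|\sqrt T\ge X$. Integration by parts therefore gives $I\ll|\omega|T^{3/2+\theta}$.

On the other hand, $\|\Delta^{(k)}\|\ll T^{3/4}$ by Corollary 1. So by \eqref{approx} we may replace $\Delta^{(k)}$ by $f$ in $I$, with error $O(T^{3/2}X^{-2})$. The term containing $B_k$ is negligible by repeated integration by parts. Expanding $f^2$ leaves integrals of $\psi(x/T)x^{1/2}e(2\xi\sqrt x)$, where
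$$\xi=\pm\sqrt{n/m^k}\pm\sqrt{n'/m'^k}-\omega.$$
The number $(pqmm')^{k/2}\xi$ is a signed sum of four square roots of integers. It is thus an algebraic integer of degree at most $16$, and its conjugates are $O(X^{24})$. Also $(pqmm')^{k/2}\ll X^{16}$. If $\xi\ne0$, taking the norm gives $|\xi|\gg X^{-376}$, so $|\xi|\sqrt T\gg X^{24}$. All these terms together are again negligible.

Square roots of distinct square-free integers are linearly independent over $\mathbb Q$. Hence $\xi=0$ only when the first two summands are $\sqrt{\lambda_1}$ and $-\sqrt{\lambda_2}$, in some order. It follows that
$$I=\frac{c(\lambda_1)c(\lambda_2)}{4\pi^2}\int\psi(x/T)x^{1/2}dx+O(T^{3/2}X^{-2}).$$
By \eqref{cc} we conclude that $(abX)^{-1/2}\ll|\omega|X^{800\theta}$. The lemma now follows from \eqref{om}.
\end{proof}

To prove (i), take $a=1$ and $b=2$. By Ingham's theorem on primes in short intervals \cite{In}, for every large prime $p$ there is a prime $q=2^{1/k}p+O(p^{2/3})$. Then $|q^k-2p^k|\ll X^{1-1/(3k)}$. Lemma 9.1 shows that $E_k(T)\ll T^{1+\theta}$ is possible only if $\theta\ge1/(2400k)$. This completes the proof of Theorem 3.

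\end{document}
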